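\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Blow-up and grow-up for the energy-critical, focusing Hartree equation in the non-radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a solution of the energy-critical, focusing Hartree equation in dimension $d\geq5$, with smaller energy and larger $\dot H^1$ norm than the ground state, either blows up in finite time or is unbounded in $\dot H^1$. No symmetry, decay or finiteness of the mass is assumed. The blow-up time is finite when the datum is the sum of a function of finite variance and a function with one angular derivative in $\dot H^1$.
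\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{equ}
\left\{\aligned iu_t+\Delta u&=-F(u)\quad\text{in }\R\times\R^d,\quad d\geq5,\\
u(0)&=u_0\in\dot H^1(\R^d),\endaligned\right.
\end{equation}
where $F(u)=V[u]u$ and $V[u]=|x|^{-4}*|u|^2$. The flow conserves the energy
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac14P(u),\qquad P(u)=\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dxdy .
\]
Both the equation and the energy are invariant under the scaling $u\mapsto\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)$. We denote by $W$ the ground state, a positive radial solution in $\dot H^1$ of $\Delta W+F(W)=0$.

Following the method of Kenig and Merle \cite{KM}, Miao, Xu and Zhao \cite{MXZ} studied radial data with $E(u_0)<E(W)$. Their main theorem gives scattering if $\|\nabla u_0\|_2<\|\nabla W\|_2$, and finite time blow-up if
\begin{equation}\label{upper}
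E(u_0)<E(W),\qquad\|\nabla u_0\|_2>\|\nabla W\|_2 .
\end{equation}
For the blow-up they refer to the localized virial argument of \cite{OT}, whose standard form uses $u_0\in L^2$. They also treat non-radial data with $|x|u_0\in L^2$, by Glassey's argument \cite{Gl}. Li, Miao and Zhang \cite{LMZ} removed the radial assumption from the scattering statement, and Miao, Wu and Xu \cite{MWX} studied radial solutions with $E(u_0)=E(W)$. As far as we know, it was still open whether a solution satisfying (\ref{upper}) can be global and bounded.

More is known for related equations. In the energy-subcritical range, the alternative between blow-up and unbounded growth is due to Holmer and Roudenko \cite{HR} for the 3D cubic NLS and to Cao and Guo \cite{CG} for a 5D Hartree equation. Recently Yang \cite{Y} and Liu and Yang \cite{LY} proved finite time blow-up for general $H^1$ data in the corresponding region, for the NLS with critical index $0<s_c\leq\frac12$. For the energy-critical NLS, Du, Wu and Zhang \cite{DWZ} obtained blow-up or growth of a norm above the critical regularity, for smoother data of finite mass and negative energy. For the same equation Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} proved finite time blow-up under (\ref{upper}) for all radial $\dot H^1$ data. For non-radial data and $d\geq5$ they obtained the lower bound $\limsup\|\nabla u(t)\|_2\geq(\frac d{d-2})^{\frac{d-2}4}\|\nabla W\|_2$ at each end of the lifespan.

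Our main result applies to all data in the energy space. Its first part is the theorem of \cite{LMZ}, included for completeness.

\begin{theorem}\label{main}
Let $d\geq5$ and $u_0\in\dot H^1(\R^d)$ with $E(u_0)<E(W)$. Let $[0,T_+)$ be the maximal forward lifespan of the solution $u$ of $(\ref{equ})$.
\begin{enumerate}
\item[$(1)$] If $\|\nabla u_0\|_2<\|\nabla W\|_2$, then $u$ is global and scatters.
\item[$(2)$] If $\|\nabla u_0\|_2>\|\nabla W\|_2$, then either $T_+<\infty$, or $T_+=\infty$ and
\[
\limsup_{t\to\infty}\|\nabla u(t)\|_2=\infty .
\]
\end{enumerate}
\end{theorem}

Thus, below the energy of the ground state, every bounded global solution scatters. The second alternative in (2) can be excluded under a condition on the angular derivatives $\Omega_{jk}=x_j\partial_k-x_k\partial_j$.

\begin{theorem}\label{finite}
Let $d\geq5$ and let $u_0$ satisfy $(\ref{upper})$. Suppose that $u_0=w_0+v_0$ with $w_0,v_0\in\dot H^1$ and
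\[
|x|w_0\in L^2,\qquad\Omega_{jk}v_0\in\dot H^1\quad(1\leq j<k\leq d).
\]
Then $T_+<\infty$.
\end{theorem}

This contains the finite variance case and the radial case, without finite mass. It also covers data with no symmetry and infinite mass, for instance when $u_0=|x|^{-\gamma}Y(x/|x|)$ for large $|x|$, with $Y$ smooth and $\frac{d-2}2<\gamma\leq\frac d2$.

Theorem \ref{main}(2) is a consequence of the following inequality, which holds at every energy level.

\begin{theorem}\label{mean}
Let $d\geq5$. For all $A,\delta>0$ there is $\epsilon>0$ with the following property. If $u$ solves $(\ref{equ})$ on $[0,T]$, $\sup_t\|\nabla u(t)\|_2\leq A$, and $u_0=\alpha+\beta$ with $T^{-1/2}\|\alpha\|_2+\|\nabla\beta\|_2\leq\epsilon$, then
\[
\frac1T\int_0^T\|\nabla u(t)\|_2^2\,dt\leq4E(u_0)+\delta .
\]
In particular, every solution which is bounded in $\dot H^1$ on $[0,\infty)$ satisfies
\begin{equation}\label{meanglobal}
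\limsup_{T\to\infty}\frac1T\int_0^T\|\nabla u(t)\|_2^2\,dt\leq4E(u_0).
\end{equation}
\end{theorem}

\begin{remark}
Equality holds in $(\ref{meanglobal})$ for $u=W$. If $u_0\in H^1$ satisfies $(\ref{upper})$, Theorem $\ref{mean}$ with $\beta=0$ shows that every time interval on which $\|\nabla u\|_2\leq A$ has length at most $C\|u_0\|_2^2$, where $C$ depends only on $d$, $A$ and $E(W)-E(u_0)$.
\end{remark}

\begin{remark}
The strongest statement one could hope for is that $(\ref{upper})$ alone implies $T_+<\infty$. We neither prove nor disprove it: outside the class of Theorem $\ref{finite}$, unbounded global solutions are not excluded.
\end{remark}

The proof of Theorem \ref{mean} has two steps. First we show that, at most times, the solution is close in $L^{\frac{2d}{d-2}}$ to a finite sum of profiles of finite mass. The use of the Duhamel formula in both time directions comes from \cite{CKSTT} and \cite{Tao}, and finite mass was obtained in this way for almost periodic solutions in \cite{KV} and \cite{LMZ}. Our profiles have no compactness and are only weak solutions, so we use instead Cook's estimate \cite{Cook} and Hilbert's inequality. Second, we choose the virial weight at each time by solving a packing problem for balls, so that its variation in time has a favourable sign. A weight with this property, defined by a one-dimensional projection, is the key idea of Yang \cite{Y}. The weight used here is scale invariant and detects profiles of arbitrarily small mass.

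We now fix the notation. We write $X\lesssim Y$ for $X\leq CY$. For $|s|\leq\frac52$ we put
\[
L_{(s)}=L^q(\R^d),\qquad\|g\|_{(s)}=\|g\|_q,\qquad\text{where }\ \frac1q=\frac12-\frac sd .
\]
Thus $\dot H^1=\{g\in L_{(1)}:\nabla g\in L^2\}$, and Sobolev's inequality reads $\|g\|_{(s+1)}\lesssim\|\nabla g\|_{(s)}$ for $s=0,1$ and $g\in L_{(1)}$. The dispersive estimate is
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_{(s)}\lesssim|t|^{-s}\|g\|_{(-s)},\qquad0\leq s\leq\tfrac52 .
\end{equation}
By density, $\|e^{it\Delta}g\|_{(1)}\to0$ as $|t|\to\infty$ for every $g\in\dot H^1$.

Section 2 collects the basic estimates, and Section 3 proves Theorem \ref{finite}. The two steps described above are carried out in Sections 4 and 5.

\section{Some facts about the Cauchy problem}

\begin{lemma}[Endpoint Strichartz estimates \cite{KT}]\label{str}
We have
\[
\|e^{it\Delta}g\|_{L^2_tL_{(1)}}\lesssim\|g\|_2,\qquad\|e^{it\Delta}g\|_{L^2_tL_{(2)}}\lesssim\|\nabla g\|_2,
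\]
and $\|\int e^{-it\Delta}G(t)\,dt\|_2\lesssim\|G\|_{L^2_tL_{(-1)}}$.
\end{lemma}

\begin{lemma}[Nonlinear estimates]\label{tri}
Let $s_1,s_2,s_3\in[0,2]$ with $0<s_1+s_2<4$ and $s_1+s_2+s_3\geq\frac32$. Then
\begin{align*}
\big\||x|^{-4}*(g_1g_2)\big\|_{d/(4-s_1-s_2)}&\lesssim\|g_1\|_{(s_1)}\|g_2\|_{(s_2)},\\
\big\|\big(|x|^{-4}*(g_1g_2)\big)g_3\big\|_{(s_1+s_2+s_3-4)}&\lesssim\|g_1\|_{(s_1)}\|g_2\|_{(s_2)}\|g_3\|_{(s_3)} .
\end{align*}
In particular $\|F(g)\|_{(-1)}+\|\nabla F(g)\|_{(-2)}\lesssim\|\nabla g\|_2^3$. Moreover,
\begin{equation}\label{VP}
\|V[g]\|_{d/2}\lesssim P(g)^{1/2}\lesssim\|g\|_{(1)}^2,\qquad\|V[g]v\|_2\leq\|V[g]\|_{d/2}\|v\|_{(2)} .
\end{equation}
\end{lemma}

{\bf Proof: } All but the first inequality of (\ref{VP}) follow from the H\"older and Hardy--Littlewood--Sobolev inequalities. The kernel $|x|^{-4}$ is positive definite, so for real $\varphi$ the Cauchy--Schwarz inequality gives
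\[
\Big|\int V[g]\varphi\Big|^2\leq P(g)\iint\frac{\varphi(x)\varphi(y)}{|x-y|^4}\,dxdy\lesssim P(g)\|\varphi\|_{d/(d-2)}^2 .
\]
We conclude by duality. \qed

\medskip
By a solution we mean the strong solution $u\in C(I;\dot H^1)$ given by the local theory \cite[Section 2]{MXZ}. It obeys the local virial identity.

\begin{lemma}[Virial identity {\cite[Lemma 3.2]{MXZ}}]\label{vir}
For real $a\in C_0^\infty(\R^d)$,
\[
\frac d{dt}\int a|u|^2=2\im\int\bar u\,\nabla a\cdot\nabla u,\qquad\frac{d^2}{dt^2}\int a|u|^2=4\cM(a;u(t)),
\]
where, with summation over repeated indices,
\begin{align*}
\cM(a;g)={}&\re\int a_{jk}\bar g_jg_k-\frac14\int(\Delta^2a)|g|^2\\
&-\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{|x-y|^6}|g(x)|^2|g(y)|^2\,dxdy .
\end{align*}
The same holds for the free equation, without the double integral.
\end{lemma}

The formal choice $a=|x|^2/2$ gives the functional
\[
K(g)=\|\nabla g\|_2^2-P(g)=4E(g)-\|\nabla g\|_2^2 .
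\]
We shall also meet weak limits of solutions. For these we use neither Lemma \ref{vir} nor conservation of energy.

\begin{definition}[Weak solution]
A weak solution on an interval $I\ni0$ is a bounded, weakly continuous map $U:I\to\dot H^1$ such that
\[
U(t)=e^{it\Delta}U(0)+i\int_0^te^{i(t-s)\Delta}F(U(s))\,ds,
\]
the integral being taken in $\dot H^{-1}\supset L_{(-1)}$.
\end{definition}

\begin{lemma}[Cook's estimate]\label{cook}
Let $U$ be a weak solution, and let $U(0)=\alpha+\beta$ with $\alpha\in L^2$ and $\beta\in\dot H^1$. Then
\[
\|U(t)-e^{it\Delta}\beta\|_2\leq\|\alpha\|_2+\Big|\int_0^t\big\|V[U(s)]e^{is\Delta}\beta\big\|_2\,ds\Big| .
\]
If $\sup_t\|\nabla U(t)\|_2\leq A$, the last term is $\lesssim A^2|t|^{1/2}\|\nabla\beta\|_2$.
\end{lemma}

{\bf Proof: } Put $v=e^{it\Delta}\beta$ and $w=U-v$. The function $w-e^{it\Delta}\alpha$ is bounded in $\dot H^1$ and continuous in $\dot H^{-1}$, hence continuous in $L^2$. So $w\in L^\infty_{loc}H^1$, and
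\begin{equation}\label{weq}
w_t=i\Delta w+iV[U]w+iV[U]v\in L^\infty_{loc}H^{-1}.
\end{equation}
As $V[U]$ is real, $\frac d{dt}\|w\|_2^2=-2\im\int V[U]v\bar w$. This gives the first claim. The second follows from (\ref{VP}) and Lemma \ref{str}. \qed

\section{Variational estimates and finite time blow-up}

We recall from \cite{Lieb} and \cite[Section 3]{MXZ} that
\begin{equation}\label{sharp}
P(g)\leq\|\nabla W\|_2^{-2}\|\nabla g\|_2^4,\qquad4E(W)=\|\nabla W\|_2^2 .
\end{equation}
In this section constants may depend on $d$ and $E(u_0)$.

\begin{lemma}\label{trap}
Assume $(\ref{upper})$, and let $c_0=1-\max(E(u_0),0)/E(W)>0$. Then on $[0,T_+)$,
\[
\|\nabla u\|_2>\|\nabla W\|_2,\qquad K(u)\leq-c_0\|\nabla u\|_2^2,\qquad\|V[u]\|_{d/2}\lesssim\|\nabla u\|_2 .
\]
\end{lemma}

{\bf Proof: } By (\ref{sharp}), $\|\nabla u(t)\|_2=\|\nabla W\|_2$ would imply $E(u_0)\geq E(W)$. So the first claim follows by continuity. It gives $4E(u_0)\leq(1-c_0)\|\nabla u\|_2^2$, which is the second. It also gives $P(u)=2\|\nabla u\|_2^2-4E(u_0)\lesssim\|\nabla u\|_2^2$, and the third follows from (\ref{VP}). \qed

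\begin{lemma}[Weighted Sobolev inequality]\label{ang}
If $g$ and all $\Omega_{jk}g$ belong to $\dot H^1$, then
\[
\big\||x|g\big\|_{(2)}\lesssim\cN(g):=\|\nabla g\|_2+\sum_{j<k}\|\nabla\Omega_{jk}g\|_2 .
\]
\end{lemma}

{\bf Proof: } Let $q=\frac{2d}{d-4}$, and write $H^s_\omega=H^s(\mathbb S^{d-1})$. Suppose first that $g$ is supported in $\frac12\leq|x|\leq2$. Since $\Delta_{\mathbb S^{d-1}}=\sum_{j<k}\Omega_{jk}^2$, in polar coordinates we have
\[
\|g\|_{L^2_rH^2_\omega}+\|\partial_rg\|_{L^2_rH^1_\omega}\lesssim\cN(g).
\]
Expanding in spherical harmonics, we get
\[
\|g\|_{L^\infty_rH^{3/2}_\omega}^2\lesssim\|g\|_{L^2_rH^2_\omega}\|\partial_rg\|_{L^2_rH^1_\omega}\lesssim\cN(g)^2 .
\]
Interpolation bounds $g$ in $L^q_rH^s_\omega$ with $s=\frac32+\frac1q$. As $s=(d-1)(\frac12-\frac1q)$, we have $H^s_\omega\subset L^q_\omega$, and so $\|g\|_q\lesssim\cN(g)$.

In general, write $g=\sum_lg_l$ by a radial dyadic partition of unity. The inequality is scale invariant, so it holds for each $g_l$. Hardy's inequality gives $\sum_l\cN(g_l)^2\lesssim\cN(g)^2$, and we can sum because $q\geq2$. \qed

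\begin{proposition}[Blow-up criterion]\label{crit}
Assume $(\ref{upper})$. There is $\epsilon_0=\epsilon_0(d,E(u_0))\in(0,1)$ such that $T_+<\infty$ whenever $u_0=w_0+v_0$ with $v_0\in\dot H^1$ and
\[
|x|w_0\in L^2,\qquad\|\nabla v_0\|_2+\sup_{t\geq0}\big\||x|e^{it\Delta}v_0\big\|_{(2)}\leq\epsilon_0 .
\]
\end{proposition}

{\bf Proof: } Suppose that $T_+=\infty$. Put $v=e^{it\Delta}v_0$, $w=u-v$ and $y(t)=\||x|w(t)\|_2^2$. Note that $w_0\in H^1$, so that (\ref{weq}) applies. By (\ref{VP}) and Lemma \ref{trap},
\begin{equation}\label{source}
\big\||x|V[u]v\big\|_2\lesssim\epsilon_0\|\nabla u\|_2 .
\end{equation}
Let $a_R=|x|^2\zeta(x/R)^2$, where $\zeta\in C_0^\infty$ is radial, $0\leq\zeta\leq1$, and $\zeta=1$ near $0$. Then
\[
\frac d{dt}\int a_R|w|^2=2\im\int\bar w\,\nabla a_R\cdot\nabla w-2\im\int a_RV[u]v\bar w .
\]
Since $|\nabla a_R|\lesssim a_R^{1/2}\leq|x|$, the right side is $O\big((\int a_R|w|^2)^{1/2}\|\nabla u\|_2\big)$, uniformly in $R$. Hence $y$ is locally bounded. Letting $R\to\infty$, we see that $y$ is locally absolutely continuous and
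\begin{equation}\label{yprime}
y'\leq4\im\int\bar w\,x\cdot\nabla w+C\epsilon_0y^{1/2}\|\nabla u\|_2 .
\end{equation}

Next we subtract the virial of $v$ from that of $u$. Integration by parts gives
\begin{align*}
Z_R&:=-\frac12\im\int\nabla a_R\cdot(\bar u\nabla u-\bar v\nabla v)\\
&\phantom{:}=-\frac12\im\int\bar w\big(\nabla a_R\cdot\nabla w+2\nabla a_R\cdot\nabla v+(\Delta a_R)v\big).
\end{align*}
By Hardy's inequality and dominated convergence, $Z_R$ tends to
\[
Z=-\im\int\bar w\,(x\cdot\nabla w+2x\cdot\nabla v+dv),
\]
and
\begin{equation}\label{Zbound}
\Big|Z+\im\int\bar w\,x\cdot\nabla w\Big|\lesssim\epsilon_0y^{1/2},\qquad|Z|\lesssim y^{1/2}\|\nabla u\|_2 .
\end{equation}
Apply Lemma \ref{vir} to $u$ and to $v$, and integrate in time. As $|\nabla^2a_R|\lesssim1$ and $|\Delta^2a_R|\lesssim|x|^{-2}$, we can again let $R\to\infty$. This yields
\begin{equation}\label{Zprime}
Z'=-2K(u)+2\|\nabla v\|_2^2\geq2c_0\|\nabla u\|_2^2\geq2c_0\|\nabla W\|_2^2 .
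\end{equation}
Thus $Z\geq1$, and so $y>0$, on some interval $[t_0,\infty)$. There (\ref{yprime})--(\ref{Zprime}) and Young's inequality give
\[
y'\leq-4Z+C\epsilon_0(yZ')^{1/2}\leq C'\epsilon_0^2\,y\,\frac{Z'}Z .
\]
Choose $\epsilon_0$ so that $C'\epsilon_0^2\leq\frac12$. Then $y\leq y(t_0)Z^{1/2}$ on $[t_0,\infty)$. Since $Z^2\lesssim yZ'$ by (\ref{Zbound}) and (\ref{Zprime}), we obtain $Z'\geq cZ^{3/2}$ for some $c>0$. This cannot hold on an infinite interval. \qed

\medskip
{\bf Proof of Theorem \ref{finite}: } Put $v_0^R=(1-\zeta(\cdot/R))v_0$. Then $|x|(u_0-v_0^R)\in L^2$, and $\cN(v_0^R)\to0$ as $R\to\infty$ by Hardy's inequality. The $\Omega_{jk}$ commute with $e^{it\Delta}$, so the free flow preserves $\cN$. By Lemma \ref{ang}, Proposition \ref{crit} applies for large $R$. \qed

\section{Non-radiative solutions and finite mass of the profiles}

From now on constants may depend on $d$ and on the bound $A$.

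\begin{proposition}[Non-radiative solutions]\label{nonrad}
Let $U$ be a weak solution on $\R$ with $\sup_t\|\nabla U(t)\|_2\leq A$ and
\begin{equation}\label{nr}
e^{-it\Delta}U(t)\rightharpoonup0\quad\text{in }\dot H^1\quad\text{as }t\to\pm\infty .
\end{equation}
Then $U(0)\in L^2$. Moreover, either $U(0)=0$ or $\|\nabla U(0)\|_2\geq c(A)>0$.
\end{proposition}

{\bf Proof: } Put $v=e^{it\Delta}U(0)$ and $w=U-v$, and define the functions of time
\begin{gather*}
z=\|v\|_{(1)},\qquad h=\|v\|_{(2)},\qquad q=\|V[U]v\|_2,\qquad m=\|w\|_2,\\
\mu=|t|^{-1}m,\qquad k=\mu+h,\qquad\theta=z+|t|^{-1/4}m^{1/2}.
\end{gather*}
By Lemmas \ref{str} and \ref{cook} and (\ref{VP}),
\begin{equation}\label{mh}
\|h\|_{L^2(\R)}\lesssim\|\nabla U(0)\|_2,\qquad m(t)\leq\Big|\int_0^tq\Big|\lesssim\Big|\int_0^th\Big| .
\end{equation}
Hence $k\in L^2(\R)$ by Hardy's inequality, and
\begin{equation}\label{theta}
\|\theta\|_\infty\lesssim\|\nabla U(0)\|_2^{1/2},\qquad\theta(t)\to0\quad\text{as }|t|\to\infty .
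\end{equation}
We shall use the operator
\[
\cH f(t)=\int_\R\frac{f(s)}{|t|+|s|}\,ds ,
\]
which is bounded on $L^p(\R)$ for $1<p<\infty$ by Hilbert's inequality.

\medskip
{\bf Step 1: an integral inequality for $k$.} Write $F(U)=F_1+F_2+F_3$, where $F_1=F(w)$, $F_3=F(v)$, and each term of $F_2$ contains both $v$ and $w$. Lemma \ref{tri} and the bound $\|w\|_{(s)}\lesssim m^{1-s}$, $0\leq s\leq1$, give
\begin{equation}\label{Fl}
\aligned
&\|F_1\|_{(-2)}\lesssim m,&&\|F_1\|_{(-5/2)}\lesssim m^{3/2},&&\|V[w]\|_{2d/5}\lesssim m^{1/2},\\
&\|F_2\|_{(-2)}\lesssim zm,&&\|\nabla F_3\|_{(-1)}\lesssim zh,&&\|F_3\|_2\lesssim z^2h .
\endaligned
\end{equation}
For $t>0$ we use (\ref{nr}) at $-\infty$, and for $t<0$ at $+\infty$. This gives $v=v_1+v_2+v_3$ with
\[
v_l(t)=i\operatorname{sgn}(t)\int_{\{s:\,st<0\}}e^{i(t-s)\Delta}F_l(s)\,ds .
\]
Here $|t-s|=|t|+|s|$. By (\ref{disp}), (\ref{Fl}) and, for $v_3$, Sobolev's inequality, these integrals converge absolutely in $L_{(2)}$, and
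\begin{equation}\label{vl}
\aligned
\|v_1(t)\|_{(2)}&\lesssim\cH\mu(t),\qquad\|v_3(t)\|_{(2)}\lesssim\cH(zh)(t),\\
\|v_2(t)\|_{(2)}&\lesssim\int\frac{z(s)m(s)}{(|t|+|s|)^2}\,ds\leq\cH(z\mu)(t).
\endaligned
\end{equation}
For $v_1$ we also use $V[U]\leq2V[w]+2V[v]$ and (\ref{disp}) with exponent $\frac52$:
\begin{equation}\label{Vv1}
\aligned
\|V[U]v_1(t)\|_2&\lesssim\|V[w]\|_{2d/5}\|v_1\|_{(5/2)}+z^2\|v_1\|_{(2)}\\
&\lesssim\int\frac{m(t)^{1/2}m(s)^{3/2}}{(|t|+|s|)^{5/2}}\,ds+z(t)^2\cH\mu(t).
\endaligned
\end{equation}
Since $m(t)^{1/2}m(s)^{1/2}\lesssim\theta(t)(|t|+|s|)^{1/2}$, the last line is $\lesssim\theta\,\cH\mu$. Set
\[
S_\theta f=\theta\,\cH f+\cH(\theta f).
\]
We have shown that $q\lesssim S_\theta k$ and $h\lesssim\cH\mu+S_\theta k$. Also $\mu\lesssim\cH q$ by (\ref{mh}). Therefore
\begin{equation}\label{kineq}
k\leq T_\theta k,\qquad T_\theta=C(1+\cH+\cH^2)S_\theta .
\end{equation}
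The operator $T_\theta$ preserves positivity, is linear in $\theta$, and has norm at most $C_p\|\theta\|_\infty$ on $L^p$.

If $\|\nabla U(0)\|_2$ is small in terms of $A$, then (\ref{theta}) and (\ref{kineq}) give $\|k\|_{L^2}\leq\frac12\|k\|_{L^2}$. So $h=0$ and $U(0)=0$. This proves the second assertion.

\medskip
{\bf Step 2: improved integrability.} In the rest of the proof constants may depend on $U$. Fix $1<p<2$, and split $\theta=\theta_1+\theta_2$ with $\theta_2=\theta1_{|t|\leq R}$. By (\ref{theta}), for large $R$ the operator $T_{\theta_1}$ has norm at most $\frac12$ on both $L^2$ and $L^p$. Multiplication by $\theta_2$ maps $L^2$ into $L^2\cap L^p$, so $T_{\theta_2}k\in L^2\cap L^p$. Iterating (\ref{kineq}), and using $T_{\theta_1}^jk\to0$ in $L^2$, we find
\[
k\leq\sum_{j\geq0}T_{\theta_1}^jT_{\theta_2}k\in L^p .
\]
Thus $h,\mu\in L^p$ for all $1<p\leq2$. In particular, (\ref{mh}) gives
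\begin{equation}\label{mgrowth}
m(t)\lesssim\min(|t|^{1/2},|t|^{1/8}).
\end{equation}

Let $Q_N$, $N\in2^{\mathbb Z}$, be the Littlewood--Paley projections. The kernel of $Q_Ne^{i\tau\Delta}$ is bounded in $L^1$ for $|\tau|\leq N^{-2}$. So $\|Q_Nv(t)\|_{(2)}\lesssim h(s)$ whenever $|t-s|\leq N^{-2}$. Averaging in $s$ and using $h\in L^{4/3}$, we get $\|Q_Nv(t)\|_{(2)}\lesssim\min(N^{3/2},h(t))$. We interpolate with $\|Q_Nv\|_2\lesssim N^{-1}$ to obtain
\[
z\lesssim\sum_NN^{-1/2}\min(N^{3/2},h)^{1/2}\lesssim h^{1/6}.
\]
Hence $z\in L^{12}\cap L^\infty$. As $h$, $\mu$ and $\cH\mu$ belong to $L^{12/11}$,
\begin{equation}\label{L1}
zh,\quad z\mu,\quad z\,\cH\mu\ \in L^1(\R).
\end{equation}

{\bf Step 3: finite mass.} Let $\alpha=i\int_{-\infty}^0e^{-is\Delta}F_3\,ds$ and $\beta=U(0)-\alpha$. By (\ref{Fl}), (\ref{L1}) and Lemma \ref{str}, we have $\alpha\in H^1$. For $t>0$ we have $e^{it\Delta}\beta=v_1+v_2$. So (\ref{vl}), (\ref{Vv1}), (\ref{mgrowth}) and (\ref{L1}) give
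\[
\int_0^\infty\|V[U]e^{it\Delta}\beta\|_2\,dt\lesssim\int_0^\infty\frac{\min(\tau,\tau^{1/4})}{\tau^{5/2}}\,\tau\,d\tau+\int_\R(z^2\cH\mu+z\mu)<\infty .
\]
By Lemma \ref{cook}, $e^{-it\Delta}U(t)-\beta$ is bounded in $L^2$ for $t\geq0$. By (\ref{nr}) it tends to $-\beta$ in the sense of distributions. Hence $\beta\in L^2$, and $U(0)\in L^2$. \qed

\medskip
For a sequence of parameters $(\lambda_n,x_n)\in(0,\infty)\times\R^d$, we call $\lambda_n^{\frac{d-2}2}g_n(x_n+\lambda_n\cdot)$ the rescaling of $g_n$ by these parameters. Two such sequences are orthogonal if
\[
\frac{\lambda_n}{\lambda_n'}+\frac{\lambda_n'}{\lambda_n}+\frac{|x_n-x_n'|}{\lambda_n}\to\infty .
\]

\begin{lemma}[Profile decomposition \cite{Ge}]\label{pd}
Let $g_n\in\dot H^1$ with $\|\nabla g_n\|_2\leq A$. Along a subsequence, there are $\phi^j\in\dot H^1$ and pairwise orthogonal sequences $(\lambda_n^j,x_n^j)$, $j\geq1$, such that the rescaling of $g_n$ by $(\lambda_n^j,x_n^j)$ tends weakly to $\phi^j$, $\sum_j\|\nabla\phi^j\|_2^2\leq A^2$, and
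\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Big\|g_n-\sum_{j\leq J}g_n^j\Big\|_{(1)}=0,\qquad g_n^j=(\lambda_n^j)^{-\frac{d-2}2}\phi^j\Big(\frac{\cdot-x_n^j}{\lambda_n^j}\Big).
\]
\end{lemma}

\begin{definition}[Finite type]
A bounded sequence $g_n$ in $\dot H^1$ is of finite type if $\|g_n-\sum_{j=1}^Jg_n^j\|_{(1)}\to0$ for some finite $J\geq0$, where the $g_n^j$ are as above, $\phi^j\in H^1\setminus\{0\}$, and all the ratios $\lambda_n^i/\lambda_n^j$ and $|x_n^i-x_n^j|/\lambda_n^j$ converge in $[0,\infty]$.
\end{definition}

Let $\|g\|_*=\inf\{\|\alpha\|_2+\|\nabla\beta\|_2:g=\alpha+\beta\}$ be the norm of $L^2+\dot H^1$. For a ball $B$ of radius $r$, H\"older's and Sobolev's inequalities give
\begin{equation}\label{star}
r^{-1}\|g\|_{L^2(B)}\lesssim\|\nabla g\|_2,\qquad r^{-1}\|g\|_{L^2(B)}\lesssim(1+r^{-1})\|g\|_* .
\end{equation}
Consider solutions $u_n$ on $[0,1]$ such that
\begin{equation}\label{seq}
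\sup_{n,t}\|\nabla u_n(t)\|_2\leq A,\qquad\|u_n(0)\|_*\to0 ,
\end{equation}
and put $\omega_n(t)=\|e^{it\Delta}u_n(0)\|_{(1)}+\|e^{i(t-1)\Delta}u_n(1)\|_{(1)}$. Lemma \ref{cook}, and then Lemma \ref{str} and Sobolev's inequality, show that
\begin{equation}\label{small}
\sup_{0\leq t\leq1}\|u_n(t)\|_*\to0,\qquad\|\omega_n\|_{L^2(0,1)}\to0 .
\end{equation}

\begin{proposition}[Structure at most times]\label{type}
Assume $(\ref{seq})$. Let $t_n$ stay in a compact subset of $(0,1)$, with $\omega_n(t_n)\to0$. Then a subsequence of $u_n(t_n)$ is of finite type.
\end{proposition}

{\bf Proof: } Let $\phi\neq0$ be a weak limit of rescalings of $u_n(t_n)$ by some $(\lambda_n,x_n)$. By Lemma \ref{pd}, it suffices to prove that $\phi\in L^2$ and $\|\nabla\phi\|_2\geq c(A)$.

From (\ref{star}), (\ref{small}) and $\phi\neq0$ we get $\lambda_n\to0$. So the solutions
\[
U_n(t,x)=\lambda_n^{\frac{d-2}2}u_n(t_n+\lambda_n^2t,x_n+\lambda_nx)
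\]
are defined on intervals $[\tau_n^-,\tau_n^+]$ with $\tau_n^\pm\to\pm\infty$. They are bounded in $\dot H^1$, and $\partial_tU_n$ is bounded in $\dot H^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence $U_n(t)\rightharpoonup U(t)$ for every $t$, where $U$ is weakly continuous and $U(0)=\phi$. At each time $U_n\to U$ in $L^2_{loc}$, and hence $V[U_n]\rightharpoonup V[U]$ in $L^{d/2}$ and $F(U_n)\rightharpoonup F(U)$ in $L_{(-1)}$. Thus $U$ is a weak solution on $\R$.

Let $\widehat\psi\in C_0^\infty(\R^d\setminus\{0\})$, and write $\psi=\operatorname{div}\Psi$ with $\Psi$ in the Schwartz class. By Lemma \ref{tri} and (\ref{disp}),
\[
\Big|\frac d{dt}\langle e^{-it\Delta}U_n(t),\psi\rangle\Big|\leq\|\nabla F(U_n)\|_{(-2)}\|e^{it\Delta}\Psi\|_{(2)}\leq C_\psi t^{-2}.
\]
By scaling, $\|e^{-i\tau_n^\pm\Delta}U_n(\tau_n^\pm)\|_{(1)}\leq\omega_n(t_n)\to0$. We integrate from $t$ to the endpoint of the same sign and let $n\to\infty$. This gives $|\langle e^{-it\Delta}U(t),\psi\rangle|\leq C_\psi|t|^{-1}$. So (\ref{nr}) holds by density, and Proposition \ref{nonrad} applies. \qed

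\section{Mean virial theorem}

In this section we prove Theorems \ref{mean} and \ref{main}. Fix a real $\chi\in C_0^\infty(B(0,1))$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{chi}
\aligned
&\chi(x)=\chi(0)-\tfrac12|x|^2\ \text{ for }|x|\leq\kappa,&&\nabla^2\chi\geq-\mathrm{Id},\\
&\chi(x)<\chi(0)\ \text{ for }x\neq0,&&\textstyle\int\chi<0 .
\endaligned
\end{equation}
To construct $\chi$, let $\zeta_0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\zeta_1\geq0$ be a nonzero test function supported in $\frac12<|x|<1$. For large $L$ one can take $\kappa=1/L$ and
\[
\chi(x)=L^{-2}\Big(\int_{L|x|}^\infty s\zeta_0(s)\,ds-\zeta_1(x)\Big).
\]

A \emph{packing} $\cB$ is a finite, possibly empty, family of disjoint open balls $B=B(c_B,r_B)$. The \emph{core} of $B$ is $B(c_B,\kappa r_B)$. For $\eta>0$ and $g\in\dot H^1$, define the gain of a ball and the best total gain by
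\[
G_\eta(B;g)=r_B^2\int\chi\Big(\frac{x-c_B}{r_B}\Big)|g|^2\,dx-\eta r_B^4,\qquad\Gamma_\eta(g)=\sup_{\cB}\sum_{B\in\cB}G_\eta(B;g).
\]
A packing is \emph{optimal} if it attains the supremum. All its balls then have nonnegative gain. If $B$ is dilated by $\lambda$ and $g$ is dilated accordingly, keeping its $\dot H^1$ norm, the gain is multiplied by $\lambda^4$.

\begin{lemma}\label{pack}
Let $\|\nabla g\|_2\leq A$. If $G_\eta(B;g)\geq0$, then
\begin{equation}\label{poinc}
\eta\lesssim r_B^{-2}\int_B|g|^2\lesssim\int_B|\nabla g|^2 .
\end{equation}
Optimal packings exist, and each has at most $CA^2/\eta$ balls.
\end{lemma}

{\bf Proof: } The first inequality is clear. For the second we may take $B=B(0,1)$. If it failed, there would be $g_n$ with $\int\chi|g_n|^2\geq0$, $\|g_n\|_{L^2(B)}=1$ and $\|\nabla g_n\|_{L^2(B)}\to0$. A subsequence would converge in $L^2(B)$ to a nonzero constant, contradicting $\int\chi<0$.

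By (\ref{poinc}), there are at most $CA^2/\eta$ disjoint balls of nonnegative gain. Now $\int_B|\nabla g|^2\to0$ if $r_B\to0$, or if $|c_B|\to\infty$ with $r_B$ bounded. Also $r_B^{-2}\int_B|g|^2\to0$ uniformly in $c_B$ as $r_B\to\infty$, by (\ref{star}) and the density of $H^1$ in $\dot H^1$. So the balls of nonnegative gain form a compact subset of $\R^d\times(0,\infty)$, and the supremum is attained. \qed

\medskip
To a packing we attach a virial weight and an error term:
\begin{gather*}
a_\cB(x)=-\sum_{B\in\cB}r_B^2\,\chi\Big(\frac{x-c_B}{r_B}\Big),\\
\cE(\cB;g)=\sum_{B\in\cB}r_B^{-2}\int_B|g|^2+\iint_{X(\cB)}\frac{|g(x)|^2|g(y)|^2}{|x-y|^4}\,dxdy .
\end{gather*}
Here $X(\cB)$ is the set of pairs $(x,y)$ which do not lie in a common core. We have $-C\,\mathrm{Id}\leq\nabla^2a_\cB\leq\mathrm{Id}$, and $\nabla a_\cB(x)-\nabla a_\cB(y)=x-y$ outside $X(\cB)$. Therefore
\begin{equation}\label{MK}
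\cM(a_\cB;g)\leq K(g)+C\cE(\cB;g).
\end{equation}
Let $\cE_\eta(g)$ be the supremum of $\cE(\cB;g)$ over the optimal packings. By (\ref{poinc}), $\cE_\eta(g)\leq C(A)$ uniformly in $\eta$ when $\|\nabla g\|_2\leq A$.

\begin{lemma}[Virial inequality for the optimal weight]\label{convex}
Let $u$ be a solution on $[0,1]$ with $\|\nabla u\|_2\leq A$, and let $\Gamma(t)=\Gamma_\eta(u(t))$. There is a measurable function $e$ with $0\leq e(t)\leq C\cE_\eta(u(t))$, where $C$ is independent of $\eta$, such that
\[
-\Gamma''\leq4K(u)+e\quad\text{in }\mathcal D'(0,1).
\]
\end{lemma}

{\bf Proof: } By Lemma \ref{pack}, $\Gamma$ is the supremum of the functions
\[
G_\cB(t)=-\int a_\cB|u(t)|^2-\eta\sum_{B\in\cB}r_B^4
\]
over packings with at most $CA^2/\eta$ balls. These functions are $C^2$, and $G_\cB''=-4\cM(a_\cB;u)\geq-C(A,\eta)$ by Lemma \ref{vir}, (\ref{MK}) and (\ref{star}). Hence $\Gamma+C(A,\eta)t^2$ is convex. In particular, $\Gamma''$ is a measure with nonnegative singular part. If $\gamma$ is the density of its absolutely continuous part, then at almost every $t$ the function $\Gamma$ has a second order Taylor expansion with second derivative $\gamma(t)$.

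At such a $t$, choose $\cB$ optimal for $u(t)$. The function $\Gamma-G_\cB$ is nonnegative and vanishes at $t$. So by (\ref{MK}),
\[
-\gamma(t)\leq-G_\cB''(t)\leq4K(u(t))+C\cE_\eta(u(t)).
\]
Take $e=\max(-\gamma-4K(u),0)$ at these times and $e=0$ elsewhere. \qed

\medskip
It remains to make the error small. This is where finite mass is needed.

\begin{lemma}[One profile]\label{one}
Let $\phi\in H^1\setminus\{0\}$ and $R>0$. For all small $\eta$, every optimal packing for $\phi$ has a ball whose core contains $B(0,3R)$.
\end{lemma}

{\bf Proof: } Let $\eta\to0$ along any sequence, and choose optimal packings. Put $M=\chi(0)\|\phi\|_2^2$ and $b_B=\int\chi(\frac{x-c_B}{r_B})|\phi|^2$. For the balls of the packing,
\[
b_B>0,\qquad\sum_Bb_B\leq M,\qquad G_\eta(B;\phi)=r_B^2b_B-\eta r_B^4\leq\frac{b_B^2}{4\eta}.
\]
Testing with the single ball $B(0,\sqrt{M/(2\eta)})$, we get
\[
M^2-o(1)\leq4\eta\Gamma_\eta(\phi)\leq\sum_Bb_B^2\leq M\max_Bb_B .
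\]
So the ball $B$ with the largest $b_B$ has $b_B\to M$, and the other balls have total gain $o(1/\eta)$. It follows that $4\eta r_B^2M\geq M^2-o(1)$, and $r_B\to\infty$. Finally,
\[
\int\Big(\chi(0)-\chi\Big(\frac{x-c_B}{r_B}\Big)\Big)|\phi|^2\,dx=M-b_B\to0 .
\]
Since $\chi$ attains its maximum only at $0$, this forces $|c_B|/r_B\to0$. \qed

\begin{proposition}[Several profiles]\label{many}
If $g_n$ is of finite type, then
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\cE_\eta(g_n)=0 .
\]
\end{proposition}

{\bf Proof: } Write $i\prec j$ if $\lambda_n^i/\lambda_n^j\to0$ and $|x_n^i-x_n^j|/\lambda_n^j$ has a finite limit. This is a strict partial order on $\{1,\dots,J\}$. If $j$ is maximal, $i\neq j$ and $i\not\prec j$, then orthogonality gives
\begin{equation}\label{far}
\frac{|x_n^i-x_n^j|}{\lambda_n^i+\lambda_n^j}\to\infty .
\end{equation}
Let $R$ exceed all the finite limits of the ratios $|x_n^i-x_n^j|/\lambda_n^j$. Fix any $\eta$ so small that Lemma \ref{one} applies to every $\phi^j$. Let $\cB_n$ be optimal for $g_n$. To bound $\limsup\cE(\cB_n;g_n)$ we may pass to subsequences, and so we assume that the number of balls is constant.

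\medskip
{\bf Step 1: each ball belongs to a profile.} Label the balls, and let $B_n\in\cB_n$ be those with a given label. By (\ref{poinc}) and Rellich's theorem, the rescaling of $g_n$ by $(r_{B_n},c_{B_n})$ does not tend weakly to zero. So these parameters fail to be orthogonal to $(\lambda_n^j,x_n^j)$ for some $j$. Along a subsequence, $(B_n-x_n^j)/\lambda_n^j$ converges to a ball of finite positive radius. The index $j$ is then unique, and we say that $B_n$ belongs to $j$. The limits of the balls belonging to $j$ form a packing $\cB^j$. The rescaling of $g_n$ by $(\lambda_n^j,x_n^j)$ tends to $\phi^j$ in $L^2_{loc}$. Hence these balls have total gain
\[
(\lambda_n^j)^4\Big(\sum_{B\in\cB^j}G_\eta(B;\phi^j)+o(1)\Big).
\]

{\bf Step 2: if $j$ is maximal, then $\cB^j$ is optimal for $\phi^j$.} Let $\mathcal C$ be any packing. Remove from $\cB_n$ the balls belonging to $j$ or to some $i\prec j$, and insert the balls $x_n^j+\lambda_n^jB$, $B\in\mathcal C$. By (\ref{far}), the result is a packing for large $n$. The balls belonging to indices $i\prec j$ have gain $o((\lambda_n^j)^4)$. We use the optimality of $\cB_n$, divide by $(\lambda_n^j)^4$ and let $n\to\infty$. This gives
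\[
\sum_{B\in\mathcal C}G_\eta(B;\phi^j)\leq\sum_{B\in\cB^j}G_\eta(B;\phi^j).
\]

{\bf Step 3: the error.} Let $j$ be maximal. By Step 2 and Lemma \ref{one}, $\cB^j$ has a ball whose core contains $B(0,3R)$. For large $n$ the corresponding core in $\cB_n$ contains $B(x_n^j,2R\lambda_n^j)$. Every non-maximal index precedes a maximal one, so there are two consequences. First, by disjointness no ball belongs to a non-maximal index. Second, for each $1\leq i\leq J$ the ball $B(x_n^i,R\lambda_n^i)$ lies in a core of $\cB_n$.

The first fact, with (\ref{poinc}) applied to the other balls of $\cB^j$, gives
\begin{align*}
\lim_{n\to\infty}\sum_{B\in\cB_n}r_B^{-2}\int_B|g_n|^2&=\sum_{j\text{ maximal}}\ \sum_{B\in\cB^j}r_B^{-2}\int_B|\phi^j|^2\\
&\lesssim\sum_j\Big(R^{-2}\|\phi^j\|_2^2+\int_{|x|>R}|\nabla\phi^j|^2\Big).
\end{align*}
In the double integral we use $|g_n|^2\leq(J+1)(\sum_j|g_n^j|^2+|\rho_n|^2)$, where $\rho_n=g_n-\sum_jg_n^j$. The terms containing $\rho_n$ tend to zero by Lemma \ref{tri}. For $i\neq j$ we have $\int V[g_n^i]|g_n^j|^2\to0$. Indeed, after rescaling by $(\lambda_n^i,x_n^i)$ the first factor is $V[\phi^i]\in L^{d/2}$, and the second tends weakly to zero in $L^{d/(d-2)}$. For the diagonal terms we use the second fact: if $(x,y)\in X(\cB_n)$, then $x$ or $y$ is outside $B(x_n^j,R\lambda_n^j)$. Thus
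\[
\limsup_{n\to\infty}\iint_{X(\cB_n)}\frac{|g_n(x)|^2|g_n(y)|^2}{|x-y|^4}\,dxdy\leq C_J\sum_j\|\phi^j\|_{(1)}^2\,\|1_{|x|>R}\,\phi^j\|_{(1)}^2 .
\]
Both bounds hold for all small $\eta$, and both tend to zero as $R\to\infty$. \qed

\medskip
{\bf Proof of Theorem \ref{mean}: } By scaling we may take $T=1$. If the first assertion is false, there are $A,\delta>0$ and solutions $u_n$ satisfying (\ref{seq}) with $\int_0^1K(u_n)\,dt<-\delta$. Since $|K(u_n)|\leq C(A)$, we can fix $\psi\in C_0^\infty(0,1)$ with $0\leq\psi\leq1$ and
\[
\int\psi K(u_n)\,dt\leq-\frac\delta2\quad\text{for all }n .
\]
For $l\in\mathbb N$, let $e_{n,l}$ be the function given by Lemma \ref{convex} for $u_n$ and $\eta=1/l$. Then $0\leq e_{n,l}\leq C_0$ with $C_0=C_0(A)$.

Fix $l$. By (\ref{poinc}), (\ref{star}) and (\ref{small}), the balls of any optimal packing for $u_n(t)$ have radius at most $\sigma_n$, where $\sigma_n\to0$ does not depend on $t$. Hence $0\leq\Gamma_{1/l}(u_n(t))\lesssim\sigma_n^4$, again by (\ref{poinc}). Lemma \ref{convex} now gives
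\[
\int\psi e_{n,l}\,dt\geq-4\int\psi K(u_n)\,dt-\int\psi''\,\Gamma_{1/l}(u_n)\,dt\geq2\delta-o(1).
\]
Let $I_n=\{t\in\operatorname{supp}\psi:\omega_n(t)^2\leq\|\omega_n\|_{L^2(0,1)}\}$. By (\ref{small}) and Chebyshev's inequality, the measure of $\operatorname{supp}\psi\setminus I_n$ tends to zero. Therefore
\begin{equation}\label{lower}
\liminf_{n\to\infty}\int_{I_n}e_{n,l}\,dt\geq2\delta\quad\text{for every }l .
\end{equation}

Let $\nu_n$ be the image of Lebesgue measure on $I_n$ under $t\mapsto(e_{n,l}(t))_{l\in\mathbb N}$. It is a measure of mass at most $1$ on the compact metrizable space $[0,C_0]^{\mathbb N}$. Along a subsequence $\nu_n$ converges weakly to a measure $\nu$, and (\ref{lower}) gives
\begin{equation}\label{nu}
\int\xi_l\,d\nu(\xi)\geq2\delta\quad\text{for every }l .
\end{equation}
Let $\xi\in\operatorname{supp}\nu$. Every open neighbourhood of $\xi$ has positive $\nu_n$ measure for large $n$. So along a subsequence there are $t_n\in I_n$ with $e_{n,l}(t_n)\to\xi_l$ for every $l$. By Proposition \ref{type}, we may assume that $u_n(t_n)$ is of finite type. Proposition \ref{many} then yields
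\[
\xi_l\lesssim\limsup_{n\to\infty}\cE_{1/l}(u_n(t_n))\to0\quad\text{as }l\to\infty .
\]
By dominated convergence, this contradicts (\ref{nu}).

To obtain (\ref{meanglobal}), fix $\delta>0$ and write $u_0=\alpha+\beta$ with $\alpha\in H^1$ and $\|\nabla\beta\|_2\leq\epsilon/2$. The first assertion then applies for all large $T$. \qed

\medskip
{\bf Proof of Theorem \ref{main}: } In case (1), $\sup_t\|\nabla u(t)\|_2<\|\nabla W\|_2$ by \cite[Proposition 3.1]{MXZ}. By \cite{LMZ}, a maximal solution with this property is global and scatters.

In case (2), suppose that $T_+=\infty$ and that $u$ is bounded in $\dot H^1$. Lemma \ref{trap}, (\ref{meanglobal}) and (\ref{sharp}) give
\[
\|\nabla W\|_2^2\leq\limsup_{T\to\infty}\frac1T\int_0^T\|\nabla u(t)\|_2^2\,dt\leq4E(u_0)<\|\nabla W\|_2^2 ,
\]
which is impossible. \qed

\end{document}
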